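\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quark Angular Momentum from DVCS - Uniqueness and Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Three theorems on the extraction of generalized parton distributions (GPDs)
from deeply virtual Compton scattering are proved. At any perturbative order,
exact amplitudes at all skewness values and finitely many scales leave any
finite set of quark GPD moments free, including Ji's angular momentum. For the
non-singlet at leading order, one skewness value and any interval of $Q^2$ fix
the whole $x$ dependence. In the same approximation, and with a smoothness
bound, $n$ digits of the angular momentum require of order $n^2/\ln n$ digits
in the amplitude. This rate is attained when all skewness values are covered.
\end{abstract}

\maketitle

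\section{Introduction}

The share of the nucleon spin carried by each quark flavor is a central
question in the study of parton distributions. Ji's sum rule~\cite{ji}
expresses this share, $J_q$, as a moment of the GPDs $H+E$. In his review of
structure functions, Peng~\cite{peng} singled out deeply virtual Compton
scattering (DVCS) as the best probe of GPDs and stressed their link to angular
momentum. The review did not ask whether the DVCS amplitude actually determines
the GPD, or even $J_q$. That question is the subject of this paper.

The difficulty is that the momentum fraction $x$ is integrated over in the
amplitude. Freund~\cite{freund} proposed that the $Q^2$ dependence could restore
the lost variable. Bertone et al.~\cite{bertone} then constructed ``shadow''
GPDs, whose next-to-leading-order amplitude vanishes at one scale, and
anticipated that shadows exist at any finite order. Their examples acquire a
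small amplitude under evolution. Moffat et al.~\cite{moffat} used this effect to
constrain a family of shadows and its contribution to $J_q$. They considered it
likely that perfect data over a range of $Q^2$ would remove all shadows.

Recent studies have treated the problem numerically on
grids~\cite{cloet,cuic,yu}. Clo\"et et al.~\cite{cloet} used up to 16 scales and
a finite basis of double distributions. With their computed map treated as
exact, the GPDs in that basis were fixed up to the $D$-term, while much freedom
remained at finite precision. Such calculations cannot decide what happens
without a basis. To our knowledge, the following three results are new:

\begin{itemize}
\item Exact shadows exist for any finite set of scales, at any order and with
evolution resummed, and they can carry any value of $J_q$ (Theorem 1).
\item For the leading-order non-singlet, no shadow survives on an interval of
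$Q^2$, even at a single skewness (Theorem 2).
\item In the same setting, the best possible error on $J_u-J_d$ is determined as
a function of the error in the amplitude, up to a constant in the exponent
(Theorem 3).
\end{itemize}

\section{Amplitudes and evolution}

We work at leading twist and fixed momentum transfer $t$, which is not
displayed. DVCS probes the charge-even combination
$F(x,\xi)=(H+E)(x,\xi)-(H+E)(-x,\xi)$. The $D$-term~\cite{pw} cancels in $H+E$,
so $F$ is given by a double distribution (DD)~\cite{mueller,rad},
\begin{equation}
F(x,\xi)=\int_{|\alpha|+|\beta|\le1} d\beta\, d\alpha\;
\delta(x-\beta-\alpha\xi)\,f(\beta,\alpha),
\end{equation}
with $f$ odd in $\beta$ and even in $\alpha$. A tilde denotes the Mellin
transform, and we define
\begin{equation}
\tilde f(j,\alpha)=\int_0^1 d\beta\,\beta^j f(\beta,\alpha),\qquad
f_{jk}=\int d\alpha\,\alpha^k\tilde f(j,\alpha).
\end{equation}
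Up to binomial factors, the $f_{jk}$ with $j$ odd and $k$ even are the
generalized form factors. In particular
\begin{equation}
J\equiv\frac12\int_0^1 dx\,xF(x,\xi)=\frac12 f_{10}
\label{J}
\end{equation}
is independent of $\xi$ and equals $J_q$ at $t=0$.

Theorems 2 and 3 concern the non-singlet $u-d$ at leading order (LO). By isospin
symmetry, the proton-neutron difference of Compton form factors is then one
third of
\begin{equation}
A(\xi,s)=\int_{-1}^1 dx\,\frac{F(x,\xi;s)}{\xi-x-i0},\qquad
s=\frac{2C_F}{11-2n_f/3}\,\ln\frac{\alpha_s(\mu_0^2)}{\alpha_s(Q^2)},
\label{A}
\end{equation}
where $\mu_0$ is the input scale. Evolution multiplies the conformal moments
$\int dx\,C_n^{3/2}(x/\xi)F$ by $e^{-s\gamma(n)}$~\cite{br}, with
\begin{equation}
\gamma(j)=\int_0^1dz\,(1-z^j)\frac{1+z^2}{1-z}
=\sum_{l\ge1}b_l\Big(\frac1l-\frac1{j+l}\Big).
\label{gamma}
\end{equation}
Here $b_1=b_2=1$, and $b_l=2$ for $l\ge3$. For ${\rm Re}\,j\ge0$ this gives
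\begin{equation}
{\rm Re}\,\gamma(j)\ge\gamma({\rm Re}\,j)\ge0,\qquad
\gamma(j)=2\ln(j+2)+O(1).
\label{asym}
\end{equation}
Below, a plain $C$ denotes a constant that may change from line to line.

\section{Finitely many scales}

\subsection{Exact shadows at any order}

A finite number of data points obviously cannot fix a function. We therefore
grant perfect knowledge of $m$ amplitudes $A_i(\xi)$ for all $0<\xi<1$. The
index $i$ labels the scale, the target and the order of the calculation.

Consider a change of one quark GPD at $\mu_0$. The coefficient functions and
evolution kernels depend on momentum fractions only through their ratios to
$\xi$, and the region $|x|\ge\xi$ evolves on its own~\cite{br,cf}. The change in
the amplitude thus has the form
\begin{equation}
{\rm Im}\,A_i(\xi)=\int du\;\tau_i(u)\,F(u\xi,\xi;\mu_0),
\label{tau}
\end{equation}
where $\tau_i$ includes the evolution to $Q_i^2$ and the mixing with gluons. We
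assume only two properties.

\begin{itemize}
\item[(a)] $\tau_i$ is a real distribution supported in $u\ge1$. For $u>2$ it is
a function, and there is a $j_0\in[0,1)$ such that
$\int_2^\infty du\,|\tau_i|\,u^{-1-j}<\infty$ for all $j>j_0$.
\item[(b)] If $F$ has no $D$-term and ${\rm Im}\,A_i$ vanishes for all $\xi$,
then $A_i$ vanishes.
\end{itemize}

\noindent Property (a) says that radiation does not make the amplitude grow as
fast as $\xi^{-2}$. At every finite order the growth is $\xi^{-1}$ times
logarithms, so that $j_0=0$. Property (b) is the once-subtracted dispersion
relation, whose subtraction constant is fixed by the $D$-term at all
orders~\cite{di}.

\medskip
\noindent{\bf Theorem 1.} {\it Assume (a) and (b). Fix $n$, and prescribe any
real values of $f_{jk}$ for odd $j\le n$ and even $k\le n$. There is a DD with
these moments for which $A_1,\dots,A_m$ vanish at all $\xi$. It is supported in
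$|\alpha|,|\beta|\le1/4$, is smooth for $\beta\ne0$, and is $O(|\beta|^{-1-j})$
for every $j>j_0$. If the prescribed $f_{j0}$ are all zero, it can be chosen with
$F(x,0)\equiv0$.}

\subsection{Construction}

By linearity it suffices to obtain $f_{jk}=\delta_{jj_*}\delta_{kk_*}$ for one
pair $(j_*,k_*)$. Let $\mathcal G$ be the space of real, even, smooth functions
supported in $|\alpha|\le1/4$. Let $\mathcal G_0$ be the subspace with
$\int\alpha^kg\,d\alpha=0$ for all $k\le n$. For $\beta>0$ we take
\begin{equation}
f(\beta,\alpha)=\sum_{b=0}^r\phi_b(\beta)\,g_b(\alpha),\qquad g_b\in\mathcal G .
\end{equation}
For $u>1/4$ this gives
$F(u\xi,\xi)=\sum_b\int d\alpha\,g_b(\alpha)\phi_b(\xi(u-\alpha))$. The Mellin
transform of Eq.~\ref{tau} is therefore
\begin{equation}
\int_0^\infty d\xi\,\xi^j\,{\rm Im}\,A_i=\sum_b\tilde\phi_b(j)\,M_i(j;g_b),
\qquad M_i(j;g)=\int d\alpha\,g(\alpha)K_i(j,\alpha),
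\label{mellin}
\end{equation}
where
\begin{equation}
K_i(j,\alpha)=\frac12\int du\,\tau_i(u)
\left[(u-\alpha)^{-j-1}+(u+\alpha)^{-j-1}\right].
\end{equation}

Split $\tau_i$ into a distribution of finite order $p$ supported in $[1,3]$ and
a tail at $u>2$. The first piece is bounded by $p$ derivatives of the test
function on $u\ge3/4$, where $u\pm\alpha\ge1/2$. The tail is controlled by (a).
Hence $M_i$ is holomorphic for ${\rm Re}\,j>j_0$, and in each closed half-plane
inside this region
\begin{equation}
|M_i(j;g)|\le C(1+|j|)^p\,2^{{\rm Re}\,j}.
\label{Mbound}
\end{equation}

For real $j>j_0$, every derivative $\partial_j^lK_i(j,\alpha)$ is holomorphic in
the $\alpha$ plane cut along real $|\alpha|\ge1$. By (a) and dominated
convergence, it tends to zero as $\alpha\to i\infty$. This gives the key
observation:

\begin{quote}
($*$) If a finite linear combination of the $\partial_j^lK_i(j,\alpha)$ equals a
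polynomial on $|\alpha|<1/4$, that polynomial is zero.
\end{quote}

Let $r$ be the largest size of a determinant $\det[M_i(j;g_b)]$, with all
$g_b\in\mathcal G_0$, that is not identically zero in $j$. Choose one such
determinant $W(j)$, label its rows $1,\dots,r$, and call its columns
$g_1,\dots,g_r$. If $r=0$, put $W=1$.

Border this determinant with any further row $i$ and any column
$g\in\mathcal G$. At real $j$ the result is $\int d\alpha\,g(\alpha)X(\alpha)$,
where $X$ is a linear combination of the $K$'s. It vanishes for
$g\in\mathcal G_0$ because $r$ is maximal, so $X$ is a polynomial. By ($*$),
$X=0$. Thus every bordered determinant vanishes for real $j$, and by analyticity
for all $j$.

Let $N\ge0$ be the order of the zero of $W$ at $j_*$. Choose $g_0\in\mathcal G$
with
\begin{equation}
\int d\alpha\,\alpha^kg_0=\delta_{kk_*}\quad(k\le n),\qquad
\partial_j^lM_i(j_*;g_0)=0\quad(l<N,\ i\le r).
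\label{g0}
\end{equation}
These finitely many linear conditions are compatible, since by ($*$) no linear
relation among them can involve the even moments in the first group.

Put $c_0=W$. For $1\le b\le r$, let $c_b$ be minus the determinant obtained from
$W$ by replacing $g_b$ with $g_0$. Then
\begin{equation}
\sum_{b=0}^rc_b(j)\,M_i(j;g_b)=0\qquad(i=1,\dots,m).
\label{null}
\end{equation}
For $i\le r$ this is Cramer's rule, and for $i>r$ the sum is a bordered
determinant. By Eq.~\ref{g0}, every $c_b$ vanishes at $j_*$ to order at least
$N$. We may therefore define the holomorphic functions
\begin{equation}
\tilde\phi_b(j)=\frac{c_b(j)}{(j-j_*)^N}\;q(j)\,\tilde\chi(j).
\end{equation}
Here $\chi\ge0$ is a smooth bump supported inside $(0,2^{-r-2})$. The real
polynomial $q$ vanishes at the odd $j\le n$ other than $j_*$, and is normalized
so that $\tilde\phi_0(j_*)=1$.

By Eq.~\ref{Mbound}, $4^j\tilde\phi_b(j)$ decreases faster than any power of
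$|j|$ in each closed half-plane to the right of $j_0$. Mellin inversion then
gives real smooth functions $\phi_b$ that vanish for $\beta>1/4$ and are
$O(\beta^{-1-j})$ for all $j>j_0$. Eqs.~\ref{mellin} and~\ref{null} give
${\rm Im}\,A_i=0$, and (b) gives $A_i=0$. Since $g_1,\dots,g_r\in\mathcal G_0$,
the moments are $f_{jk}=\tilde\phi_0(j)\delta_{kk_*}=\delta_{jj_*}\delta_{kk_*}$.
The forward limit is $\phi_0(x)\delta_{0k_*}$ for $x>0$. This proves Theorem 1.

The shadow with $(j_*,k_*)=(1,0)$ can be added to $E^u$ and subtracted from
$E^d$, with the kernels of both flavors included among the $\tau_i$. This shifts
$J_u-J_d$. It leaves unchanged the $m$ amplitudes, the parton densities, the
elastic form factors, the total spin and any finite list of other moments. The
uniqueness found at finitely many scales in Refs.~\cite{cloet,cuic} is therefore
a property of the finite basis. Positivity inequalities, which we have not
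imposed, can still limit the size of the shift.

\section{Infinitely many scales}

\subsection{Uniqueness at one skewness}

For a meson distribution amplitude, each conformal moment enters the amplitude
with its own power of $\alpha_s$, so the moments can be separated by their $Q^2$
dependence. This argument fails for DVCS, where the conformal series diverges in
the physical region $\xi<1$. Nevertheless, the expectation of
Refs.~\cite{freund,moffat} is correct for the LO non-singlet. We assume that $F$,
extended by zero to $|x|>1$, is H\"older continuous in $x$ at the scales
considered. This is the usual condition for Eq.~\ref{A} to exist.

\medskip
\noindent{\bf Theorem 2.} {\it Fix one $\xi\in(0,1)$, and let $0<s_1<s_2$. If the
complex amplitude $A(\xi,s)$ vanishes for infinitely many $s\in[s_1,s_2]$, then
$F(x,\xi;0)=0$ for all $x$.}
\medskip

By linearity, such data determine $F(x,\xi)$, and by Eq.~\ref{J} they determine
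$J$. The proof does not use the DD, so it also covers the charge-even parts of
$H$ and $E$ separately, including the $D$-term.

\subsection{A convergent representation of the amplitude}

We first resum the conformal series with an auxiliary variable $z$, in the spirit
of the Shuvaev transform and the dual parametrization~\cite{shuvaev,dual}. For
small $z$,
\begin{align}
\sum_{n\ge0}\frac{2n+3}{(n+1)(n+2)}\,C_n^{3/2}(u)\,z^n
&=\frac{1+uz-(1-z^2)(1-2uz+z^2)^{-1/2}}{z^2(1-u^2)}\nonumber\\
&=\frac{1+z}{\pi z^2}\int_1^\infty\frac{dy}{y\sqrt{y-1}}\,\frac1{(v+1)(v-u)},
\label{kernel}
\end{align}
where $v=1+y(1-z)^2/(2z)$. The first line follows by integrating the generating
function $(1-2uz\lambda+z^2\lambda^2)^{-3/2}$ against $(1+\lambda)d\lambda$ on
$[0,1]$. The second follows from partial fractions and
$\int_1^\infty dy\,(y+c)^{-1}(y-1)^{-1/2}=\pi(1+c)^{-1/2}$.

Let $T_s(v)=\int du\,F(u\xi,\xi;s)/(v-u)$ for ${\rm Im}\,v<0$. By the
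Plemelj-Privalov theorem, $T_s$ is bounded and continuous up to the real axis,
and $T_s(1)=A(\xi,s)$. Define
\begin{equation}
\Psi_s(z)=\frac{1+z}{\pi z^2}\int_1^\infty\frac{dy}{y\sqrt{y-1}}\,
\frac{T_s(v)}{v+1}
\label{Psi}
\end{equation}
on $\Omega=\{0<|z|\le1,\ {\rm Im}\,z\ge0,\ {\rm Re}(z+1/z)\ge2\}$. This region is
star-shaped about the origin, and in it ${\rm Re}\,v\ge1$ and ${\rm Im}\,v\le0$.
Hence $\Psi_s$ is holomorphic inside $\Omega$ and continuous on $\Omega$, with
$\Psi_s(1)=A(\xi,s)$.

By Eq.~\ref{kernel}, $\Psi_s$ is a power series near $z=0$, and its coefficients
are nonzero multiples of the conformal moments. Since $F$ is odd,
$|\Psi_s(z)|\le C|z|$ on $\Omega$.

Now write $e^{-s\gamma(j)}=\int_0^\infty dr\,P_s(r)e^{-jr}$. The function $P_s$
is the ordinary non-singlet DGLAP Green function in the variable $r=\ln(1/x)$.
It is nonnegative and has unit integral. Comparing power series gives
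$\Psi_s(z)=\int dr\,P_s(r)\Psi_0(ze^{-r})$ for small $z$. By analyticity and
continuity this holds on all of $\Omega$, and at $z=1$ it reads
\begin{equation}
A(\xi,s)=\int_0^\infty dr\,P_s(r)\,\Psi_0(e^{-r}).
\label{rep}
\end{equation}

The imaginary part of Eqs.~\ref{Psi} and~\ref{rep} has the form of
Eq.~\ref{tau} with $\tau\ge0$. Because $v\ge1/(2z)$ for real $z$, one finds
$\int du\,\tau(u)/u\le8\pi$. So (a) holds for resummed LO evolution, and
Theorems 1 and 2 apply to the same amplitude.

\subsection{Inversion of the scale dependence}

We need the following inequality, valid for ${\rm Re}\,j,\ {\rm Re}\,w\ge0$:
\begin{equation}
\left|\frac{\gamma(j)-\gamma(w)}{j-w}\right|
=\left|\sum_{l\ge1}\frac{b_l}{(j+l)(w+l)}\right|
\ge\frac1{|j+1|^2\,|w+1|^2}.
\label{univ}
\end{equation}
To prove it, let $\theta$ be the larger of $|\arg(j+1)|$ and $|\arg(w+1)|$. The
phases of all terms lie in an interval of length $2\theta<\pi$. The modulus of
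the sum is thus at least $\cos\theta$ times that of the first term, and
$\cos\theta\ge1/(|j+1||w+1|)$.

Next we show that the right side of Eq.~\ref{rep} is holomorphic in
${\rm Re}\,s>0$. We have $P_s(r)=\int\frac{dj}{2\pi i}\,e^{jr-s\gamma(j)}$, along
two rays leaving $j=1/2$ at angles $\pm3\pi/4$. On these rays
$\gamma(j)=2\ln|j|+O(1)$. Locally uniformly in $s$,
\begin{equation}
|P_s(r)|\le Ce^{r/2}\int_0^\infty d\lambda\;e^{-r\lambda/\sqrt2}\,
(1+\lambda)^{-2{\rm Re}\,s},
\end{equation}
which is integrable against $|\Psi_0(e^{-r})|\le Ce^{-r}$. Under the hypothesis
of Theorem 2, the right side of Eq.~\ref{rep} therefore vanishes for all $s>0$.

Define $G(j)=\int_0^\infty dr\,e^{jr}\Psi_0(e^{-r})$. This function is
holomorphic for ${\rm Re}\,j<1$, bounded for ${\rm Re}\,j\le7/8$, and tends to
zero as $j\to-\infty$. For $s\ge2$ the contour for $P_s$ may be taken vertical,
so $\int_{{\rm Re}\,j=1/2}dj\,G(j)e^{-s\gamma(j)}=0$. Multiplying by
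$e^{\lambda(s-2)}$ and integrating over $s>2$, we obtain
\begin{equation}
I(\lambda)\equiv\int_{{\rm Re}\,j=1/2}\frac{dj}{2\pi i}\,
\frac{G(j)\,e^{-2\gamma(j)}}{\gamma(j)-\lambda}=0
\end{equation}
for ${\rm Re}\,\lambda<0$. By analyticity this holds for
${\rm Re}\,\lambda<\gamma(1/2)$.

By Eq.~\ref{univ} and $|e^{-2\gamma(j)}|\le C|j+1|^{-4}$, the function
$I(\gamma(w))$ is holomorphic in the strip $0<{\rm Re}\,w<1/2$ and in the
half-plane ${\rm Re}\,w>1/2$. It is at most $C|w+1|^2$ in modulus for
${\rm Re}\,w\ge3/4$. It vanishes for small positive $w$, and hence in the whole
strip.

Move the contour to ${\rm Re}\,j=7/8$. The new integral continues this zero
function to $0<{\rm Re}\,w<7/8$. When $w$ lies between the two contours, the two
integrals differ by the residue at $j=w$, which by Eq.~\ref{univ} is the only
pole. Thus
\begin{equation}
G(w)=-\gamma'(w)\,e^{2\gamma(w)}\,I(\gamma(w)),\qquad 1/2<{\rm Re}\,w<7/8 .
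\end{equation}
The right side extends $G$ to an entire function of polynomial growth. So $G$ is
a polynomial, and its limit at $-\infty$ forces $G=0$. Then $\Psi_0=0$ on
$(0,1)$, all conformal moments vanish, and $F(x,\xi;0)=0$ by the Weierstrass
theorem. This proves Theorem 2.

For the LO non-singlet, exact amplitudes at a set of scales in $[s_1,s_2]$ thus
determine $J$ if and only if the set is infinite. The extension of Theorem 2 to
the singlet and to higher orders remains open.

\section{Precision of the angular momentum}

\subsection{The optimal error}

Uniqueness does not say how errors propagate. Existing estimates use selected
shadows~\cite{bertone,moffat}, grids~\cite{cloet,cuic,yu}, or, for the $D$-term,
a truncated conformal series~\cite{dterm}. Here we keep the whole series and
impose only bounds on size and smoothness.

The Mellin moments of a DD evolve diagonally in Gegenbauer
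polynomials~\cite{rad,br}. We write
$\tilde f(j,\alpha;0)=\sum_{k\ {\rm even}}a_k(j)U_k(j,\alpha)$, with
\begin{equation}
U_k(j,\alpha)=\frac{(j+k+1)(j+k+2)}{2(j+1)}
\left(\frac{1-\alpha^2}{2}\right)^{j+1}
\frac{C_k^{j+3/2}(\alpha)}{C_k^{j+3/2}(1)} .
\end{equation}
For odd $j$, evolution multiplies $a_k(j)$ by $e^{-s\gamma(j+k)}$. This follows
by expanding $C_{j+k}^{3/2}(\alpha+\beta/\xi)$ in $\beta$, since its $j$th
derivative is proportional to $C_k^{j+3/2}(\alpha)$.

Rodrigues' formula and $k$ integrations by parts give
$\int d\alpha\,U_k(1-\alpha)^{-j-1}=1$ for ${\rm Re}\,j\ge0$. The moments of
${\rm Im}\,A=\pi F(\xi,\xi)$ are therefore given by
\begin{equation}
D(j,s)\equiv\int_0^1d\xi\,\xi^jF(\xi,\xi;s)
=\int d\alpha\,\frac{\tilde f(j,\alpha;s)}{(1-\alpha)^{j+1}}
=\sum_ka_k(j)\,e^{-s\gamma(j+k)},
\label{D}
\end{equation}
whenever the interchanges are justified. At the input scale,
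$J=\frac12a_0(1)\int d\alpha\,U_0(1,\alpha)=a_0(1)/5$.

Let the data cover $0\le s\le\Delta$. Fix a smoothness index $\sigma\ge2$, and
let $\mathcal P(B)$ be the class of DDs with
\begin{equation}
|f(\beta,\alpha;s)|\le B\left(\frac{1-\alpha^2}{|\beta|}\right)^{3/2}
\ \ (0\le s\le\Delta),\qquad\sum_k(k+1)^\sigma|a_k(1)|\le B .
\label{prior}
\end{equation}
These conditions justify Eq.~\ref{D} at $j=1$. The first gives absolute
integrability, and the second makes the series for
$\tilde f(1,\alpha;s)/(1-\alpha^2)^2$ uniformly convergent. Define
\begin{equation}
\delta J(\epsilon)=\sup\left\{|J|:\ f\in\mathcal P(B),\ \
\xi^{3/2}|A(\xi,s)|\le\epsilon\ \ \mbox{for}\ 0<\xi<1,\ 0\le s\le\Delta\right\}.
\end{equation}
This is the worst-case error of the best possible analysis of data with accuracy
$\epsilon$. Indeed, $f$ and $-f$ in this set both fit zero data. Conversely, half
the difference of two fits to the same data lies in this set.

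\medskip
\noindent{\bf Theorem 3.} {\it Let $\Lambda=\ln(B/\epsilon)$. There are constants
$c_1,c_2>0$, depending only on $\sigma$ and $\Delta$, such that for large
$\Lambda$}
\begin{equation}
B\,e^{-c_2\sqrt{\Lambda\ln\Lambda}}\ \le\ \delta J(\epsilon)\ \le\
B\,e^{-c_1\sqrt{\Lambda\ln\Lambda}} .
\label{rate}
\end{equation}

\noindent By scaling we set $B=1$ in the proof.

\subsection{Upper bound}

The function $h(s)=D(1,s)$ obeys $|h|\le\epsilon$ on $[0,\Delta]$. Since
$e^{\gamma(k+1)}\le C(k+1)^2$, it is holomorphic and bounded by $C$ in
${\rm Re}\,s>-1$. The two-constants theorem~\cite{ransford} gives
$|h(s)|\le Ce^{-\Lambda\omega(s)}$, where $\omega$ is the harmonic measure of the
slit $[0,\Delta]$ in this half-plane.

On a fixed loop around the slit, $\omega$ exceeds a positive multiple of the
Green function $\ln|1+2/s|$. By the maximum principle it does so outside the loop
as well. Hence, for some $\kappa>0$ and all large real $s$,
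\begin{equation}
|h(s)|\le Ce^{-\kappa\Lambda/s}.
\label{extrap}
\end{equation}

We now remove the nearest exponentials with an annihilating polynomial, as in
Prony's method. The numbers $z_l=e^{-\gamma(2l+1)}$ lie in $(0,1)$ and decrease,
with $z_l\le C/l^2$ for $l\ge1$. Let
$\Pi(z)=\prod_{l=1}^K(z-z_l)=\sum_n\Pi_nz^n$. Then $\sum_n|\Pi_n|\le2^K$,
$|\Pi|\le1$ on $[0,1]$, and
\begin{equation}
\sum_{n=0}^K\Pi_n\,h(K+n)=a_0(1)\,z_0^K\,\Pi(z_0)
+\sum_{l>K}a_{2l}(1)\,z_l^K\,\Pi(z_l).
\end{equation}
Using $\Pi(z_0)\ge(z_0-z_1)^K$ and Eq.~\ref{extrap}, we find
\begin{equation}
|a_0(1)|\le C^K\left[e^{-\kappa\Lambda/(2K)}+K^{-2K}\right].
\end{equation}
The choice $K=\lceil\sqrt{\Lambda/\ln\Lambda}\,\rceil$ proves the upper bound.

\subsection{Lower bound}

We must build a DD whose amplitude is small at every $\xi$. The $k=0$ term of
Eq.~\ref{D} must then be cancelled for all complex $j$, by coefficients that are
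holomorphic in $j$. Throughout, ${\rm Re}\,j\ge0$ and $0\le s\le\Delta$. The
integer $N$ is large, and constants do not depend on $N$, $j$ or $s$. Put
\begin{equation}
Y=20N^2,\qquad p=\sigma+2,\qquad e^{-2\eta}=\frac{\Delta}{\Delta+p},\qquad
\Phi(w)=e^{-s\gamma(w)} .
\end{equation}

{\it Step 1: expressing $\Phi(j)$ through large real arguments.} Let
$\zeta=s/(s+p)\le e^{-2\eta}$. The Laguerre polynomials satisfy~\cite{szego}
\begin{equation}
e^{-s\lambda}=(1-\zeta)\sum_{n\ge0}\zeta^nL_n(p\lambda),\qquad
\int_0^\infty d\nu\,p\,e^{-(p+s)\nu}L_n(p\nu)=(1-\zeta)\zeta^n .
\end{equation}
Take $\lambda=\gamma(j)-\gamma(Y)$, and define $y=y(\nu)\ge Y$ by
$\gamma(y)=\gamma(Y)+\nu$. By Eq.~\ref{asym}, $y\le CYe^{\nu/2}$. Truncating the
series gives
\begin{equation}
\Phi(j)=\int_0^\infty d\nu\,\rho(j,\nu)\,\Phi(y)+R_1,\qquad
\rho=p\,e^{-p\nu}\sum_{n<N}L_n(p\lambda)L_n(p\nu),
\label{step1}
\end{equation}
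with $|R_1|\le\sum_{n\ge N}e^{-2\eta n}|L_n(p\lambda)|$.

We use $|L_n(x)|\le e^{x/2}$ for $x\ge0$~\cite{szego}. For complex $z$, the power
series gives $|L_n(z)|\le\sum_i(n|z|)^i/i!^2\le e^{2\sqrt{n|z|}}$. In $R_1$ we
apply $2\sqrt{np|\lambda|}\le\eta n+p|\lambda|/\eta$. Since
$|\lambda|\le C\ln N+|\gamma(j)|$, there is a constant $C_0$ such that
\begin{equation}
|\rho|\le Ze^{-p\nu/2},\qquad|R_1|\le Ze^{-\eta N},\qquad
Z=e^{C_0\sqrt{N\ln N}+C_0\sqrt N|\gamma(j)|}.
\label{Z}
\end{equation}

{\it Step 2: moving onto the physical spectrum.} Let $k_0$ be an even integer
nearest to $y$, and let $k_l=k_0+2Nl$ for $|l|\le N$. Then
$17N^2\le k_l\le2y-1$. Lagrange interpolation at the points $j+k_l$ gives
\begin{equation}
\Phi(y)=\sum_{l=-N}^N\ell_l(v)\,\Phi(j+k_l)+R_2,\qquad v=\frac{y-k_0-j}{2N},
\label{step2}
\end{equation}
where $\ell_l(v)=\prod_{i\ne l}(v-i)/(l-i)$. Pairing $i$ with $-i$ gives
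$\ell_0=\prod_{i=1}^N(1-v^2/i^2)$ and, for $l\neq0$,
\begin{equation}
|\ell_l(v)|=\frac{N!^2}{(N+l)!\,(N-l)!}\,\frac{|v(v+l)|}{l^2}
\prod_{1\le i\le N,\ i\ne|l|}\left|1-\frac{v^2}{i^2}\right| .
\end{equation}
In both cases $|\ell_l|\le2(1+|v|^2)^N$.

We have $|\Phi|\le1$ in the right half-plane, and all points in Eq.~\ref{step2}
have real part at least $17N^2$. Cauchy's estimate and the Hermite-Genocchi
remainder formula give
\begin{equation}
|R_2|\le(17N^2)^{-2N-1}\prod_l2N|v-l|\le\left[2(1+|v|)/17\right]^{2N+1}.
\end{equation}
Also $|v|\le(1+|j|)/(2N)$, so that $1+|v|^2\le|1+(j+1)/N|^2$. Therefore
\begin{equation}
|\ell_l|\le2|V|,\qquad|R_2|\le e^{-N}|V|,\qquad
V(j)=\left(1+\frac{j+1}N\right)^{2N+2}.
\label{V}
\end{equation}
Note that $|V|\ge1$ and $V(1)\le e^8$.

{\it Step 3: the coefficients.} Define
\begin{align}
a_0(j)&=V(j)^{-1}\exp\left[-(C_0+1)\sqrt{N\ln N}-(C_0\sqrt N+2)\gamma(j)\right],
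\nonumber\\
a_k(j)&=-a_0(j)\int_0^\infty d\nu\,\rho(j,\nu)\sum_l\ell_l(v)\,\delta_{k,k_l}
\qquad(k>0).
\end{align}
These functions are holomorphic in $j$ and real for real $j$. By Eq.~\ref{asym},
\begin{equation}
|a_0V|\,Z\le e^{-\sqrt{N\ln N}+C\sqrt N}\,|j+2|^{-4},\qquad
a_0(1)\ge e^{-C\sqrt{N\ln N}} .
\label{a0}
\end{equation}
Eqs.~\ref{step1} and~\ref{step2} give
$\sum_ka_k\Phi(j+k)=a_0\,[R_1+\int d\nu\,\rho R_2]$. With $\eta'=\min(\eta,1)$,
Eqs.~\ref{Z}, \ref{V} and~\ref{a0} then yield, as $N\to\infty$,
\begin{align}
\Big|\sum_ka_k(j)\,e^{-s\gamma(j+k)}\Big|&\le o(1)\,e^{-\eta'N}\,|j+2|^{-4},
\label{small}\\
\sum_k(k+1)^\sigma|a_k(j)|&\le CN^{2\sigma+1}|a_0V|\,Z\le o(1)\,|j+2|^{-4}.
\label{norm}
\end{align}
The $\nu$ integral in the last line converges because $p>\sigma$.

{\it Step 4: the double distribution.} For $\beta>0$ set
\begin{equation}
f(\beta,\alpha;s)=\int_{{\rm Re}\,j=1/2}\frac{dj}{2\pi i}\,\beta^{-j-1}
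\sum_ka_k(j)\,e^{-s\gamma(j+k)}\,U_k(j,\alpha).
\end{equation}
Laplace's formula writes $C_k^{j+3/2}(\alpha)/C_k^{j+3/2}(1)$ as the average of
$(\alpha+i\sqrt{1-\alpha^2}\cos\varphi)^k$ over $[0,\pi]$ with weight
$\sin^{2j+2}\varphi$. The weight integrates to
$\sqrt\pi\,\Gamma(j+3/2)/\Gamma(j+2)$, so the ratio is at most $C|j+2|^{1/2}$ in
modulus. Hence
\begin{equation}
|U_k|\le C(k+1)^2\,|j+2|^{3/2}\left(\frac{1-\alpha^2}2\right)^{{\rm Re}\,j+1}.
\end{equation}

Together with Eq.~\ref{norm}, this shows that the integral converges on every
line ${\rm Re}\,j>0$ and that Eq.~\ref{prior} holds for large $N$. Moving the
line to the right shows that $f=0$ for $\beta>(1-\alpha^2)/2$. Since
$(1-\alpha^2)/2\le1-|\alpha|$, the support is physical. The moments of $f$ at odd
$j$ have the correct $s$ dependence, so $f(\beta,\alpha;s)$ is the evolved DD.
The bound on $f$ from the line ${\rm Re}\,j=1/4$ justifies Eq.~\ref{D} on
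${\rm Re}\,j=1/2$.

Finally, the LO dispersion relation has the Mellin form (compare Ref.~\cite{kmp})
\begin{equation}
A(\xi,s)=\frac1{2i}\int_{{\rm Re}\,j=1/2}dj\;\xi^{-j-1}
\left[i+\tan\frac{\pi j}2\right]D(j,s).
\end{equation}
The bracket is bounded on this line, so Eq.~\ref{small} gives
$\xi^{3/2}|A|\le e^{-\eta'N}$ for large $N$. Take $N=\lceil\Lambda/\eta'\rceil$.
Then $J=a_0(1)/5$ and Eq.~\ref{a0} give the lower bound. This proves Theorem 3.

\subsection{Implications for future measurements}

Eq.~\ref{rate} shows that $\delta J$ tends to zero, but more slowly than any
power of $\epsilon$. To reach $\delta J/B=10^{-n}$, the quantity
$\ln(B/\epsilon)$ must be of order $n^2/\ln n$. A longer finite range in $Q^2$ or
a larger smoothness index changes only the constants. A fit whose error on $J$
keeps shrinking in proportion to the experimental error must therefore rely on
assumptions stronger than Eq.~\ref{prior}.

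Theorem 3 is asymptotic and gives no numerical error for present data. Its upper
bound uses all $0<\xi<1$, part of which is kinematically inaccessible at fixed
$t$, and the extrapolation to $t=0$ is a separate problem. Its lower bound, like
Theorem 1, holds for any smaller coverage. Double DVCS and other processes with
an additional continuous handle on $x$~\cite{yu}, as well as lattice calculations
of $J_q$ itself, lie outside these restrictions. They are the natural complement
to the DVCS programs at JLab and the Electron-Ion Collider.

\end{document}
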